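\documentclass[12pt,reqno]{amsproc}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{intromain}{Theorem \ref{main}}
\newtheorem*{introtrunc}{Proposition \ref{truncation}}
\newtheorem*{introdense}{Theorem \ref{density}}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title[A short proof of Beurling's theorem]{A short proof of the non-commutative Beurling theorem for unitarily invariant norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
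\subjclass[2020]{Primary 46L52; Secondary 30H10, 47A15}
\keywords{Beurling's theorem, subdiagonal algebra, unitarily invariant norm, wandering vector, non-commutative Hardy space}

\begin{abstract}
In 2015, Chen, Hadwin and Shen described the closed subspaces of $L^\alpha(\cM,\tau)$ that are right invariant under Arveson's non-commutative $H^\infty$. Here $\alpha$ is any normalized, unitarily invariant, $\|\cdot\|_1$-dominating, continuous norm on a finite von Neumann algebra $\cM$. We give a short proof of their theorem from the definitions. It uses neither the dual space of $L^\alpha(\cM,\tau)$ nor any earlier theorem on subdiagonal algebras. In particular, the Blecher--Labuschagne theorem is not assumed. The main tool is a truncation estimate: an operator that is small in $L^1$ can be made small in operator norm by multiplying it by a contraction in $H^\infty$ that is close to the identity in $L^2$.
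\end{abstract}
\maketitle

\section{Introduction}

On the unit circle, Beurling's theorem \cite{B} says that the nonzero closed shift-invariant subspaces of $H^2$ are the spaces $\psi H^2$ with $\psi$ inner. Helson and Lowdenslager \cite{HL} introduced a method that produces $\psi$ by an orthogonal projection, and this method applies far beyond the circle.

The non-commutative setting is due to Arveson \cite{Arv}. The circle is replaced by a von Neumann algebra $\cM$ with a faithful normal tracial state $\tau$. The bounded analytic functions are replaced by a subdiagonal algebra $H^\infty\subseteq\cM$, the constants by its diagonal $\cD$, and the functions vanishing at the origin by an ideal $H_0^\infty$. Saito \cite{Sai,Sai2} proved that an invariant subspace of $L^p(\cM,\tau)$ is the closure of its bounded elements, and that the invariant subspaces for different exponents correspond bijectively. Following work of Nakazi and Watatani \cite{NW}, Blecher and Labuschagne \cite{BL} determined the structure of these subspaces for $1\le p\le\infty$.

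Chen, Hadwin and Shen \cite{CHS} replaced the $p$-norms, $p<\infty$, by a much larger class $N_c(\cM,\tau)$ of unitarily invariant norms (Definition \ref{norms}), which need not be rearrangement invariant. Our purpose is to give a short proof of their main theorem.

\begin{intromain}
Let $H^\infty$ be a finite maximal subdiagonal algebra in $(\cM,\tau)$, and let $\alpha\in N_c(\cM,\tau)$. A closed subspace $\cW$ of $L^\alpha(\cM,\tau)$ satisfies $\cW H^\infty\subseteq\cW$ exactly when
\[
\cW=\cZ\oplus^{col}\Big(\bigoplus_{i\in\cI}^{col}u_iH^\alpha\Big)
\]
for a closed subspace $\cZ=[\cZ H_0^\infty]_\alpha$ and partial isometries $u_i\in\cW\cap\cM$ such that $u_i^*u_i\in\cD$ and $u_j^*u_i=0$ for $j\ne i$. In that case $u_i^*\cZ=\{0\}$, and the left multiplications by $u_iu_i^*$ and by $I-\sum_iu_iu_i^*$ project $\cW$ contractively onto $u_iH^\alpha$ and onto $\cZ$, respectively.
\end{intromain}

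The proof in \cite{CHS} first develops dual norms and a H\"older inequality for $\alpha$, and computes the dual of $L^\alpha(\cM,\tau)$. It then characterizes $H^\alpha$, using results of Saito and the Bekjan--Xu theory of $H^p$ for $p<1$ \cite{BX}. Next come an extension of Saito's factorization theorem and a density theorem. These reduce the problem to the case $p=\infty$ of the Blecher--Labuschagne theorem. The extensions to other norms in \cite{FHL,HLS} also go through duality, factorization and density. For the semifinite case, see \cite{LS}.

We replace this chain of results by one estimate, in which $\alpha$ does not appear.

\begin{introtrunc}
For $x\in L^1(\cM,\tau)$ and $t>0$, there is a contraction $a\in H^\infty$ with $\|xa\|\le t$ and $\|I-a\|_2\le 2(\|x\|_1/t)^{1/2}$.
\end{introtrunc}

For large $t$, the estimate supplies bounded elements of an invariant subspace. For small $t$, applied to the error of an $L^1$-approximation, it turns that approximation into one in the norm $\alpha$. Together these give the following formula.

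\begin{introdense}
If $\cS$ is a linear subspace of $L^1(\cM,\tau)$ with $\cS H^\infty\subseteq\cS$, then $[\cS]_1\cap L^\alpha(\cM,\tau)=[\cS\cap\cM]_\alpha$.
\end{introdense}

Consequently, partial isometries found in the Hilbert space $[\cW\cap\cM]_2$ automatically belong to $\cW$, and a maximal family of them gives the decomposition. The only results we assume are standard facts about von Neumann algebras and their $L^1$- and $L^2$-spaces.

Several of the ideas are borrowed. Lemma \ref{wandering} and the use of the wandering subspace in Theorem \ref{main} come from \cite{Arv}, \cite{NW} and \cite[Section 2]{BL}. The construction in Lemma \ref{L2} is the Helson--Lowdenslager projection behind the factorization theorems of Arveson and Saito; we extract from it a bound on $I-a$ in place of information about $a^{-1}$. Lemma \ref{exel} is a form of Exel's maximality theorem \cite{Exel}, which we reprove in a few lines. Improving an approximation by means of analytic contractions is a classical device for function algebras, as in the Hoffman--Wermer lemma (see \cite{Gam}). The closest predecessors of Theorem \ref{density} are the density theorems of \cite{Sai,Sai2,CHS}. What the present paper adds is the observation that the truncation estimate alone carries the passage from $L^2$ to $L^\alpha$.

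Section 2 records two elementary properties of the norms. Section 3 proves the truncation estimate. Section 4 contains the density theorem, the main theorem and two corollaries.

\section{Unitarily invariant norms on finite von Neumann algebras}

\subsection{Notation and definitions}
Throughout, $\cM$ is a von Neumann algebra with a faithful normal tracial state $\tau$, and $\|\cdot\|$ is its operator norm. Products of unbounded operators are taken in the $*$-algebra of closed densely defined operators affiliated with $\cM$. This algebra contains the spaces $L^p=L^p(\cM,\tau)$. We use freely that $L^1$ is the predual of $\cM$, that $L^2$ is a Hilbert space with $\langle x,y\rangle=\tau(y^*x)$, and that $\|xy\|_1\le\|x\|_2\|y\|_2$. In particular, $\|x\|_1\le\|x\|_2$. See \cite{PX} for this background.

\begin{definition}[\cite{CHS}]\label{norms}
A norm $\alpha$ on $\cM$ belongs to $N_c(\cM,\tau)$ if it is
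\begin{enumerate}
\item[(a)] normalized: $\alpha(I)=1$;
\item[(b)] unitarily invariant: $\alpha(uxv)=\alpha(x)$ for $x\in\cM$ and unitaries $u,v\in\cM$;
\item[(c)] $\|\cdot\|_1$-dominating: $\|x\|_1\le\alpha(x)$ for $x\in\cM$;
\item[(d)] continuous: $\alpha(e)\to0$ as $\tau(e)\to0$, for projections $e\in\cM$.
\end{enumerate}
The completion of $(\cM,\alpha)$ is denoted by $L^\alpha=L^\alpha(\cM,\tau)$.
\end{definition}

Fix $\alpha\in N_c(\cM,\tau)$. We write $[\cS]_p$ and $[\cS]_\alpha$ for the closed linear span of a set $\cS$ in $L^p$ and in $L^\alpha$.

Since $\cM$ is finite, a contraction $a\in\cM$ equals $v|a|$ for some unitary $v$. It is therefore the average of the two unitaries $v\big(|a|\pm i(I-|a|^2)^{1/2}\big)$. Hence
\begin{equation}\label{module}
\alpha(axb)\le\|a\|\,\alpha(x)\,\|b\|\qquad(a,b,x\in\cM).
\end{equation}
Thus $\alpha\le\|\cdot\|$ on $\cM$, and $L^\alpha$ is an $\cM$-bimodule in which \eqref{module} still holds.

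\subsection{Bounded convergence}
Condition (d) is used only through the next lemma.

\begin{lemma}\label{convergence}
\begin{enumerate}
\item[(i)] If $c_n\in\cM$ are contractions and $\|c_n\|_1\to0$, then $\alpha(xc_n)\to0$ and $\alpha(c_nx)\to0$ for every $x\in L^\alpha$.
\item[(ii)] The contractive bimodule map $L^\alpha\to L^1$ that extends the identity of $\cM$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{c_n\}$ be any sequence in $\cM$ with $\|c_n\|_1\to0$. Given $\delta>0$, put $e_n=\chi_{(\delta,\infty)}(|c_n|)$. Then $\tau(e_n)\le\|c_n\|_1/\delta$ and $\|c_n(I-e_n)\|\le\delta$, so
\begin{equation}\label{split}
\alpha(e_n)\to0\qquad\text{and}\qquad\alpha(c_n)\le\delta+\alpha(c_ne_n).
\end{equation}

(i) Here $\alpha(c_ne_n)\le\alpha(e_n)$, so \eqref{split} gives $\alpha(c_n)\to0$. By \eqref{module}, the assertion follows for $x\in\cM$, and then for $x\in L^\alpha$ by density.

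(ii) We must show that $\alpha(c_n)\to0$ if $\{c_n\}$ is also $\alpha$-Cauchy. By \eqref{split},
\[
\alpha(c_n)\le\delta+\alpha(c_n-c_m)+\|c_m\|\,\alpha(e_n).
\]
Let $n\to\infty$, then $m\to\infty$, and finally $\delta\to0$.
\end{proof}

From now on we regard $L^\alpha$ as a subspace of $L^1$.

\section{Non-commutative Hardy spaces}

\subsection{Subdiagonal algebras and wandering vectors}

\begin{definition}[\cite{Arv,Exel}]
Let $H^\infty$ be a weak* closed unital subalgebra of $\cM$, let $\cD=H^\infty\cap(H^\infty)^*$, and let $\Phi:\cM\to\cD$ be the $\tau$-preserving conditional expectation. We call $H^\infty$ a finite maximal subdiagonal algebra if $H^\infty+(H^\infty)^*$ is weak* dense in $\cM$ and $\Phi$ is multiplicative on $H^\infty$.
\end{definition}

Fix such an algebra. Put $H^p=[H^\infty]_p$, $H^\alpha=[H^\infty]_\alpha$ and $H_0^\infty=H^\infty\cap\ker\Phi$. Then $H_0^\infty$ is an ideal in $H^\infty=\cD+H_0^\infty$. Like every $\tau$-preserving conditional expectation, $\Phi$ extends to a $*$-preserving contraction of $L^1$ onto $L^1(\cD,\tau)$. By continuity,
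\[
\tau(\Phi(x)a)=\tau(x\Phi(a))\qquad\text{and}\qquad\Phi(ad)=\Phi(a)d
\]
for $x\in L^1$, $a\in\cM$ and $d\in L^1(\cD,\tau)$.

Multiplicativity of $\Phi$ makes $H^\infty$ and $(H_0^\infty)^*$ orthogonal in $L^2$. Their sum is weak* dense in $\cM$, so no nonzero vector of $L^2$ is orthogonal to both. Therefore
\begin{equation}\label{H2}
H^2=\{x\in L^2:\tau(xb)=0\text{ for all }b\in H_0^\infty\}.
\end{equation}

\begin{lemma}\label{wandering}
Let $y\in L^2$ be orthogonal to $yH_0^\infty$, and let $y=u|y|$ be its polar decomposition. Then $|y|\in L^2(\cD,\tau)$, $u^*u\in\cD$ and $u\in[y\cD]_2$.
\end{lemma}

\begin{proof}
Put $z=y^*y-\Phi(y^*y)\in L^1$. For $b\in H^\infty$,
\[
\tau(zb)=\tau\big(y^*y(b-\Phi(b))\big)=0.
\]
Since $z=z^*$, also $\tau(zb^*)=0$. Weak* density of $H^\infty+(H^\infty)^*$ gives $z=0$. Hence $|y|\in L^2(\cD,\tau)$, and its support projection $u^*u$ lies in $\cD$. By the spectral theorem, the elements $y(|y|+\frac1nI)^{-1}$ of $y\cD$ converge to $u$ in $L^2$.
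\end{proof}

\subsection{A truncation result}
On the circle, the operator $a$ constructed below is the outer function of modulus $(1+|x|^2)^{-1/2}$ that is positive at the origin.

\begin{lemma}\label{L2}
For each $x\in L^2$, there is a contraction $a\in H^2\cap\cM$ such that
\[
xa\in[xH^\infty]_2,\qquad\|xa\|\le1,\qquad\|I-a\|_2\le\|x\|_2.
\]
\end{lemma}

\begin{proof}
Put $k=(I+x^*x)^{1/2}\in L^2$, so that $k^{-1}$ and $xk^{-1}$ are contractions in $\cM$. Let $y$ be the component of $k$ orthogonal to $[kH_0^\infty]_2$. Then
\[
y\in k+[kH_0^\infty]_2\qquad\text{and}\qquad\|y\|_2^2\le\|k\|_2^2=1+\|x\|_2^2.
\]
Since $yH_0^\infty\subseteq[kH_0^\infty]_2$, Lemma \ref{wandering} applies to $y=u|y|$. It gives $|y|\in L^2(\cD,\tau)$ and $u\in[y\cD]_2\subseteq[kH^\infty]_2$. Therefore $a=k^{-1}u$ is a contraction in $H^2$, and $xa=(xk^{-1})u$ is a contraction in $[xH^\infty]_2$.

Applying $\Phi$ to $a|y|=k^{-1}y\in I+[H_0^\infty]_2$ gives $\Phi(a)|y|=I$. Thus $|y|$ is injective, $|y|^{-1}=\Phi(a)$, and $\tau(a)=\tau(|y|^{-1})$. Since $2-2/s\le s^2-1$ for $s>0$, we conclude that
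\[
\|I-a\|_2^2\le2-2\tau(|y|^{-1})\le\tau(|y|^2)-1\le\|x\|_2^2.\qedhere
\]
\end{proof}

The contraction $a$ in fact lies in $H^\infty$. This is a consequence of Exel's theorem \cite{Exel}, but it also follows from the lemma just proved.

\begin{lemma}\label{exel}
$H^2\cap\cM=H^\infty$.
\end{lemma}

\begin{proof}
Let $b\in H^2\cap\cM$. Since $H^\infty$ is weak* closed, it suffices to show that $\tau(\xi b)=0$ whenever $\xi\in L^1$ and $\tau(\xi H^\infty)=\{0\}$. Write $\xi=\eta x$ with $\eta,x\in L^2$, and let $a_n$ be the contraction that Lemma \ref{L2} gives for $x/n$.

Since $xa_n\in[xH^\infty]_2$, we have $\xi a_n\in[\xi H^\infty]_1$. So $\tau(\xi a_nc)=0$ for all $c\in H^\infty$. Since $xa_n$ is bounded, $\xi a_n$ lies in $L^2$, and the same equality holds for all $c\in H^2$. In particular, $\tau(\xi a_nb)=0$. Finally, $\|I-a_n\|_2\to0$, so $\xi a_n\to\xi$ in $L^1$ by Lemma \ref{convergence}(i) for the norm $\|\cdot\|_1$. Hence $\tau(\xi b)=0$.
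\end{proof}

To pass from $L^2$ to $L^1$, we truncate twice.

\begin{proposition}\label{truncation}
For $x\in L^1$ and $t>0$, there is a contraction $a\in H^\infty$ with
\[
\|xa\|\le t\qquad\text{and}\qquad\|I-a\|_2\le2(\|x\|_1/t)^{1/2}.
\]
\end{proposition}

\begin{proof}
Replacing $x$ by $x/t$, we may assume that $t=1$. Write the polar decomposition as $x=vh^2$, where $h=|x|^{1/2}$ and $\|h\|_2=\|x\|_1^{1/2}$. Let $a_1$ be the contraction that Lemma \ref{L2} gives for $h$. Then $xa_1=vh(ha_1)$ lies in $L^2$, and $\|xa_1\|_2\le\|h\|_2$. Let $a_2$ be the contraction that Lemma \ref{L2} gives for $xa_1$.

By Lemma \ref{exel}, $a=a_1a_2$ belongs to $H^\infty$. It satisfies $\|xa\|\le1$ and
\[
\|I-a\|_2\le\|I-a_1\|_2+\|a_1(I-a_2)\|_2\le2\|h\|_2.\qedhere
\]
\end{proof}

\section{Beurling's theorem for $L^\alpha(\cM,\tau)$}

\subsection{A density theorem}

\begin{theorem}\label{density}
If $\cS$ is a linear subspace of $L^1$ with $\cS H^\infty\subseteq\cS$, then
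\[
[\cS]_1\cap L^\alpha=[\cS\cap\cM]_\alpha.
\]
\end{theorem}

\begin{proof}
The right side is contained in the left because $\|\cdot\|_1\le\alpha$. Let $x\in[\cS]_1\cap L^\alpha$. Proposition \ref{truncation} with $t=n$ gives contractions $a_n\in H^\infty$ with $xa_n\in[\cS]_1\cap\cM$ and $\|I-a_n\|_2\to0$. By Lemma \ref{convergence}(i), $xa_n\to x$ in $L^\alpha$. We may therefore assume that $x\in[\cS]_1\cap\cM$.

Choose $s_n\in\cS$ with $\|s_n-x\|_1\le n^{-2}$. Proposition \ref{truncation}, applied to $s_n-x$ with $t=1/n$, gives contractions $b_n\in H^\infty$ with
\[
\|(s_n-x)b_n\|\le1/n\qquad\text{and}\qquad\|I-b_n\|_2\le2/\sqrt n.
\]
Then $s_nb_n=(s_n-x)b_n+xb_n$ belongs to $\cS\cap\cM$, and Lemma \ref{convergence}(i) gives
\[
\alpha(s_nb_n-x)\le1/n+\alpha\big(x(I-b_n)\big)\to0.\qedhere
\]
\end{proof}

The case $\cS=H^\infty$ is the identity $H^\alpha=H^1\cap L^\alpha$ of \cite{CHS}, which we shall not need.

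\subsection{Main result}

\begin{definition}[\cite{JS,CHS}]
A closed subspace $X$ of $L^\alpha$ is the internal column sum of closed subspaces $X_i$, written $X=\bigoplus_i^{col}X_i$, if $X=[\bigcup_iX_i]_\alpha$ and $X_j^*X_i=\{0\}$ whenever $j\ne i$.
\end{definition}

\begin{theorem}[Chen--Hadwin--Shen]\label{main}
Let $H^\infty$ be a finite maximal subdiagonal algebra in $(\cM,\tau)$, and let $\alpha\in N_c(\cM,\tau)$. A closed subspace $\cW$ of $L^\alpha(\cM,\tau)$ satisfies $\cW H^\infty\subseteq\cW$ exactly when
\begin{equation}\label{decomposition}
\cW=\cZ\oplus^{col}\Big(\bigoplus_{i\in\cI}^{col}u_iH^\alpha\Big)
\end{equation}
for a closed subspace $\cZ=[\cZ H_0^\infty]_\alpha$ and partial isometries $u_i\in\cW\cap\cM$ such that $u_i^*u_i\in\cD$ and $u_j^*u_i=0$ for $j\ne i$. In that case $u_i^*\cZ=\{0\}$, and the left multiplications by $u_iu_i^*$ and by $I-\sum_iu_iu_i^*$ project $\cW$ contractively onto $u_iH^\alpha$ and onto $\cZ$, respectively.
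\end{theorem}

\begin{proof}
The spaces $[\cZ H_0^\infty]_\alpha$ and $u_iH^\alpha$ are right invariant under $H^\infty$, so \eqref{decomposition} implies $\cW H^\infty\subseteq\cW$.

Conversely, suppose that $\cW H^\infty\subseteq\cW$, and put $\cS=\cW\cap\cM$. Theorem \ref{density} gives $\cW\subseteq[\cW]_1\cap L^\alpha=[\cS]_\alpha\subseteq\cW$, so
\begin{equation}\label{W}
\cW=[\cS]_\alpha=[\cW]_1\cap L^\alpha.
\end{equation}
In the Hilbert space $L^2$, define
\[
\cK=[\cS]_2,\qquad\cK_0=[\cS H_0^\infty]_2,\qquad\cY=\cK\ominus\cK_0.
\]

\emph{Step 1: the partial isometries.}
The right multiplications by elements of $\cD$ form a self-adjoint family of operators on $L^2$. They preserve $\cK$ and $\cK_0$, and hence $\cY$. Every $y\in\cY$ is orthogonal to $yH_0^\infty\subseteq\cK_0$. So, by Lemma \ref{wandering}, its polar decomposition $y=u|y|$ satisfies
\begin{equation}\label{polar}
u\in\cY\qquad\text{and}\qquad u^*u\in\cD.
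\end{equation}

By Zorn's lemma, choose a maximal family $\{u_i\}_{i\in\cI}$, possibly empty, of nonzero partial isometries in $\cY$ whose range projections $p_i=u_iu_i^*$ are pairwise orthogonal. The family is countable because $\sum_i\tau(p_i)\le1$. We have $u_j^*u_i=0$ for $j\ne i$, and $u_i^*u_i\in\cD$ by \eqref{polar}. Moreover, $u_i\in\cK\cap\cM\subseteq\cW$ by \eqref{W}. Put
\[
q=I-\sum_ip_i\qquad\text{and}\qquad\cZ=q\cW.
\]

\emph{Step 2: the decomposition.}
For $s\in\cS$ and $b\in H_0^\infty$, we have $\tau(u_i^*sb)=\langle sb,u_i\rangle=0$. By \eqref{H2} and Lemma \ref{exel}, $u_i^*\cS\subseteq H^\infty$. Hence $u_i^*\cW\subseteq H^\alpha$ by \eqref{W}. Also $u_iH^\alpha\subseteq\cW$, because $\cW$ is closed, invariant and contains $u_i$. Thus
\[
p_i\cW\subseteq u_iH^\alpha=p_iu_iH^\alpha\subseteq p_i\cW,
\]
and so $p_i\cW=u_iH^\alpha\subseteq\cW$.

Since $\tau$ is normal, the series $\sum_ip_i$ converges in $L^1$. Lemma \ref{convergence}(i) therefore gives
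\begin{equation}\label{series}
x=qx+\sum_ip_ix\qquad(x\in L^\alpha),
\end{equation}
with convergence in $L^\alpha$. For $x\in\cW$, each $p_ix$ lies in $\cW$, and hence so does $qx$. The left multiplications by $p_i$ and $q$ are thus idempotent maps of $\cW$ into itself, contractive by \eqref{module}. Their ranges $u_iH^\alpha$ and $\cZ$ are consequently closed. As the projections $q$ and $p_i$ are pairwise orthogonal, \eqref{series} proves \eqref{decomposition}. Also $u_i^*\cZ=\{0\}$, since $u_i^*q=0$.

\emph{Step 3: the equality $\cZ=[\cZ H_0^\infty]_\alpha$.}
By Step 2, $q\cS\subseteq\cS$. So left multiplication by $q$ preserves $\cK$ and $\cK_0$. Being self-adjoint, it also preserves $\cY$. Suppose that $q\cY$ contains a nonzero vector $y=u|y|$. Then $qu=u$, and $u\in\cY$ by \eqref{polar}, so $u$ could be added to our maximal family. Hence $q\cY=\{0\}$, and
\[
q\cS\subseteq q\cK=q\cK_0\subseteq[q\cS H_0^\infty]_2\subseteq[\cZ H_0^\infty]_1.
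\]
Theorem \ref{density}, applied to the linear span of $\cZ H_0^\infty$, now gives $q\cS\subseteq[\cZ H_0^\infty]_\alpha$. By \eqref{W}, $q\cS$ is dense in $\cZ$, so $\cZ\subseteq[\cZ H_0^\infty]_\alpha$. The reverse inclusion holds because $\cZ=q\cW$ is closed and right invariant.
\end{proof}

The two applications given in \cite{CHS} follow quickly. We keep the notation of the preceding proof.

\begin{corollary}
Every closed subspace $\cW$ of $L^\alpha$ with $\cW\cM\subseteq\cW$ equals $eL^\alpha$ for some projection $e\in\cM$.
\end{corollary}

\begin{proof}
Take $H^\infty=\cM$. Then $H_0^\infty=\{0\}$, so $\cZ=\{0\}$. Also $u_iH^\alpha=p_iL^\alpha$. By \eqref{decomposition} and \eqref{series}, $\cW=(I-q)L^\alpha$.
\end{proof}

\begin{corollary}
Suppose that $\cD=\mathbb CI$. If $\cW$ is a closed subspace of $L^\alpha$ with $\cW H^\infty\subseteq\cW$ and $[\cW H_0^\infty]_\alpha\ne\cW$, then $\cW=uH^\alpha$ for a unitary $u\in\cW\cap\cM$. If moreover $\cW\subseteq H^\alpha$, then $u\in H^\infty$.
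\end{corollary}

\begin{proof}
The hypothesis excludes $\cW=\cZ$, so the family $\{u_i\}$ has a member $u$. The nonzero projection $u^*u\in\mathbb CI$ equals $I$, and $u$ is unitary because $\cM$ is finite. Thus $\cW=uu^*\cW=uH^\alpha$. If $u\in H^\alpha$, then $\tau(uH_0^\infty)=\{0\}$ by continuity, so $u\in H^\infty$ by \eqref{H2} and Lemma \ref{exel}.
\end{proof}

\end{document}
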